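# COMPLETENESS OF SOLITON MOTIONS OF DISCRETE AND SMOOTH PLANE CURVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoguchi, Kajiwara, Matsuura and Ohta expressed the soliton motions of discrete and smooth plane curves by $\tau$ functions. We show that these special solutions are complete. On a lattice rectangle of size $n_0\times m_0$, every nondegenerate discrete motion is congruent to a soliton motion with $n_0+m_0-1$ real wave numbers, and this number is optimal. For constant edge lengths, a prescribed set $\Lambda$ of wave numbers suffices for all rectangles exactly when $\sum_{p\in\Lambda}p/(1+p^2)=\infty$. The solitons with wave numbers in $\Lambda$ are dense among all smooth motions on a convex domain exactly when $\sum_{p\in\Lambda}p/(1+p^4)=\infty$.

## 1. Introduction

Many soliton equations describe how a curve moves without stretching. In the plane the basic example is the modified Korteweg–de Vries (mKdV) equation, which governs the curvature in the flow of Lamb and of Goldstein and Petrich [9, 16]. Matsuura [21] found a counterpart in which both the curve and the time are discrete. Inoguchi, Kajiwara, Matsuura and Ohta [13] then proved that every solution of a certain bilinear system yields a smooth and a discrete motion. From Casorati determinants they obtained solitons and breathers.

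Explicit motions have since been found in other settings, including semi-discrete solitons [14], discrete elastic curves [11] and travelling loops [2]. For arbitrary initial data, Affolter, de Tilière and Melotti [1] wrote the solutions of the cross-ratio equation, which the discrete motions satisfy, as ratios of dimer partition functions. These works do not determine which motions the soliton formula of [13] can produce.

Limits of solitons have been studied separately. Marchenko [20], Gesztesy, Karwowski and Zhao [8], and Hryniv, Melnyk and Mykytyuk [12] described classes of reflectionless limits for the KdV equation. Lundina and Marchenko [17] treated the nonlinear Schrödinger equation at finite density, and Gassot and Gérard [7] the Benjamin–Ono equation. For focusing equations, solitons can accumulate to solitons of infinite order [5], and many solitons can imitate a single one [4]. In all these results the limits form a special class. Density among all solutions is known for exponential polynomial solutions of linear equations on convex domains [19], and finite-gap potentials are dense among periodic ones [10]. We know of no such theorem for solitons.

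In this paper we prove three converses to the construction of [13], each of them sharp.

- A discrete motion on a finite rectangle is exactly a piece of a soliton motion, up to congruence, if and only if it is nondegenerate. We determine the optimal number of solitons (Theorem 4.2).
- We characterize the sets of wave numbers that suffice for this purpose (Theorem 4.3). The condition is that of the full Müntz theorem [6].
- We characterize the sets of wave numbers whose solitons approximate every smooth motion (Theorem 5.1). No decay, periodicity or analyticity is assumed.

Breathers are not needed in any of these results. Our tools include Darboux matrices and loop groups [22, 23, 24] and the $\bar\partial$ method [3].

Section 2 recalls the motions and their frames. Section 3 connects the $\tau$ function with a matrix polynomial. Sections 4 and 5 treat discrete and smooth motions, respectively. The Appendix constructs the wave function used in Section 5.

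## 2. Motions and their frames

We identify $\mathbb R^2$ with $\mathbb C$. Let $R(\phi)$ be the rotation matrix through the angle $\phi$, and put
$$J=R(\pi/2),\qquad S=\operatorname{diag}(1,-1),\qquad S(\phi)=R(\phi)S .$$
For a vector $e=\ell\exp(i\phi)$ we write $\hat e=\ell S(\phi)$. Two motions are *congruent* if they differ by a fixed rotation and translation. The symbol $\langle\ ,\ \rangle$ denotes the standard bilinear form on $\mathbb C^2$.

A matrix function $X(\lambda)$ is called *twisted* if
$$X(\bar\lambda)=\overline{X(\lambda)},\qquad X(-\lambda)=JX(\lambda)J^{-1}.$$
The coefficient of $\lambda^s$ in a twisted polynomial is a real multiple of a rotation, times $S^s$. Hence a twisted polynomial of degree $N$ has a determinant of degree exactly $2N$.

A *smooth motion* is a smooth map $\gamma(x,t)$ with an angle function $\theta$ such that
$$\gamma_x=e^{i\theta},\qquad \gamma_t=-\left(\tfrac12\kappa^2+i\kappa_x\right)e^{i\theta},\qquad \kappa=\theta_x. \tag{2.1}$$
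This is the motion of [13] with its time-dependent translation fixed. The compatibility condition is the potential mKdV equation $\theta_t+\frac12\theta_x^3+\theta_{xxx}=0$. It is also the compatibility condition of $dF=\omega F$, where
$$\omega=\lambda S(\theta)\,dx+\left[-4\lambda^3S(\theta)+2\lambda^2\kappa J-\lambda\left(\tfrac12\kappa^2+\kappa_xJ\right)S(\theta)\right]dt. \tag{2.2}$$
The solution with $F=I$ at the origin is the *frame*. It is entire in $\lambda$, twisted, and equal to $I$ at $\lambda=0$. We write $\xi=\lambda x-4\lambda^3t$. A superscript $\circ$ denotes the value at the origin.

Next let $Q=\{0,\dots,n_0\}\times\{0,\dots,m_0\}$ and $L=n_0+m_0\ge1$. Fix positive edge lengths $a_n,b_m$ with $a_n\ne b_m$ for all $n,m$. A *discrete motion* on $Q$ is a map $\gamma_n^m$ with a real potential $\Theta_n^m$ such that, for $U=e^{i\Theta/2}$,
$$\gamma_{n+1}^m-\gamma_n^m=a_nU_{n+1}^mU_n^m,\qquad \gamma_n^{m+1}-\gamma_n^m=b_mU_n^{m+1}U_n^m. \tag{2.3}$$
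The compatibility condition is the discrete potential mKdV equation
$$U_{n+1}^m\left(a_nU_n^m+b_mU_{n+1}^{m+1}\right)=U_n^{m+1}\left(b_mU_n^m+a_nU_{n+1}^{m+1}\right). \tag{2.4}$$
It determines a unimodular $U_n^{m+1}$ from the other three values. The edge directions along the path $(0,0)\to(n_0,0)\to(n_0,m_0)$ can therefore be prescribed freely.

The discrete frame starts from $F_0^0=I$ and is multiplied on the left by $I+\lambda\hat e$ along each edge $e$. This is consistent, since both products around a quadrilateral equal
$$I+\lambda\left(\hat\gamma_{n+1}^{m+1}-\hat\gamma_n^m\right)+\lambda^2a_nb_mR\left((\Theta_{n+1}^{m+1}-\Theta_n^m)/2\right).$$
Rotating a smooth or discrete motion through $\phi$ conjugates its frame by $R(\phi/2)$.

List $a_0,\dots,a_{n_0-1},b_0,\dots,b_{m_0-1}$ as $\ell_1,\dots,\ell_L$, and put
$$T=F_{n_0}^{m_0},\qquad \Pi_j(\lambda)=\prod_{k\le j}(1-\ell_k\lambda).$$
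Then $\det T=\Pi_L(\lambda)\Pi_L(-\lambda)$.

**Definition 2.1.** A discrete motion is *nondegenerate* if $T(\lambda)$ is never the zero matrix.

**Remark 2.2.** If the $\ell_k$ are distinct, every motion is nondegenerate, because $\det T$ has simple zeros. Suppose instead that $a_n=a$ and $b_m=b$. A product of rank-one matrices $I+S(\phi_k)$ vanishes exactly when two consecutive directions are opposite. So nondegeneracy means that neither the initial curve $\gamma_n^0$ nor the trajectory $\gamma_0^m$ has an edge that retraces the preceding one.

**Lemma 2.3.** *For given edge lengths, a nondegenerate motion is determined by $T$ up to translation.*

**Proof.** Take a monotone path from $(0,0)$ to $(n_0,m_0)$ whose first edge $e$ has length $\ell$. Then $T=T'(I+\lambda\hat e)$. Since $T(1/\ell)\ne0$, its kernel equals that of $I+\hat e/\ell$, and this line determines $e$. The polynomial $T'$ vanishes nowhere, so the argument can be repeated along the path. Every edge lies on such a path. $\square$

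## 3. The $\tau$ function and the Darboux matrix

Put
$$\psi(\lambda)=e^{\xi}\prod_{0\le n'<n}(1+a_{n'}\lambda)\prod_{0\le m'<m}(1+b_{m'}\lambda),\qquad E=\operatorname{diag}(\psi(\lambda),\psi(-\lambda)),$$
and $x_*=x+\sum_{n'<n}a_{n'}+\sum_{m'<m}b_{m'}$. Choose distinct positive *wave numbers* $p_1,\dots,p_N$ and real pairs $(\alpha_j,\beta_j)\ne(0,0)$. Define
$$f_s^{(j)}=\alpha_jp_j^s\psi(p_j)e^{y/p_j}+i\beta_j(-p_j)^s\psi(-p_j)e^{-y/p_j},$$
$$\sigma=\det\left(f_{s-1}^{(j)}\right)_{j,s=1}^N,\qquad \tau=e^{-x_*y}\sigma. \tag{3.1}$$
With $*$ denoting complex conjugation, set
$$\Theta=\frac2i\log\frac{\tau}{\tau^*},\qquad \gamma=-(\log\tau^*)_y\qquad\text{at }y=0. \tag{3.2}$$
These are the formulas of [13, Theorem 3.1 and Proposition 5.1(1)]. We have only multiplied the rows by real factors independent of $y$, which does not affect (3.2).

For smooth motions we take $n=m=0$ and write $\theta=\Theta$. For discrete motions we take $x=t=0$ and, as the formulas of [13] require, $p_j\ell_k\ne1$. We call (3.2) an *$N$-soliton motion*, and a *$\Lambda$-soliton motion* if all $p_j$ lie in the set $\Lambda$. Write $P(\lambda)=\prod_j(1-\lambda/p_j)$.

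The next proposition is a form of the classical Darboux construction (compare [24]). We prove it because we need the exact correspondence with (3.1).

**Proposition 3.1.**

1. *The function $\tau$ never vanishes. There is a unique twisted polynomial $D=I+D_1\lambda+\dots+D_N\lambda^N$ with*
$$D(p_j)E(p_j)\binom{\alpha_j}{\beta_j}=0\qquad(1\le j\le N). \tag{3.3}$$
*It satisfies*
$$\det D=P(\lambda)P(-\lambda),\qquad \hat\gamma=x_*S+D_1,\qquad D_N=\frac{(-1)^N}{p_1\cdots p_N}R(\Theta/2)S^N. \tag{3.4}$$
2. *Formula (3.2) defines a motion, whose frame is $F=DE(D^\circ)^{-1}$.*
3. *Every twisted polynomial with constant term $I$ and determinant $P(\lambda)P(-\lambda)$ equals $D^\circ$ for some choice of the $(\alpha_j,\beta_j)$.*

**Proof.** (1) Write $D_s=c_sS^s$, where $c_s\in\mathbb C$ acts on $\mathbb R^2$ by multiplication and $S$ acts by conjugation. Then (3.3) reads $\sum_{s=0}^Nc_sf_s^{(j)}=0$. For a solution with $c_0=0$, the determinant of the corresponding polynomial vanishes at $0$ and at all $\pm p_j$. It has degree at most $2N$, so the solution is zero.

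Since $f_{s+1}^{(j)}=p_j(f_s^{(j)})^*$, the determinant of the system for $c_1,\dots,c_N$ is $p_1\cdots p_N\sigma^*$. We have just shown that it is nonzero. Cramer's rule with $c_0=1$, together with $\partial_yf_s=f_{s-1}$, gives
$$c_1=-(\log\sigma^*)_y,\qquad c_N=\frac{(-1)^N\sigma}{p_1\cdots p_N\,\sigma^*}.$$
The polynomial $\det D$ is determined by its zeros $\pm p_j$ and its value at $0$. This proves (3.4).

(2) Let $D,D'$ be the values at the two ends of an edge $e$ with parameter $\ell$. The columns of the adjugate of $D(p_j)$ lie in the kernel described by (3.3). Hence $D'(I+\lambda\ell S)D^{-1}$ has no pole at $p_j$, and by symmetry none at $-p_j$. It is $O(\lambda)$ at infinity, so expansion at $0$ gives
$$D'(I+\lambda\ell S)=(I+\lambda\hat e)D. \tag{3.5}$$
The leading coefficients give $\hat e=\ell S((\Theta+\Theta')/2)$, which is (2.3).

In the smooth case $F=De^{\xi S}(D^\circ)^{-1}$ is entire for the same reason, and $\det F=1$. Put $\mathcal R=DSD^{-1}$. Then $dF\,F^{-1}=dD\,D^{-1}+\mathcal R\,d\xi$. The left side is entire and vanishes at $\lambda=0$, while $dD\,D^{-1}$ is bounded at infinity. So $dF\,F^{-1}$ consists of the positive powers of $\lambda$ in the expansion of $\mathcal R\,d\xi$ at infinity.

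Since $\mathcal R(\infty)=S(\theta)$, we get $F_x=\lambda S(\theta)F$, and hence $\mathcal R_x=\lambda[S(\theta),\mathcal R]$. Together with $\mathcal R^2=I$, this yields
$$\mathcal R=S(\theta)-\frac{\kappa}{2\lambda}J+\frac{\kappa^2+2\kappa_xJ}{8\lambda^2}S(\theta)+O(\lambda^{-3}).$$
Thus $dF=\omega F$. The coefficient of $\lambda$ in this equation is (2.1).

(3) The polynomial has degree $N$. Choose $(\alpha_j,\beta_j)$ in its kernel at $p_j$ and use the uniqueness in (1). $\square$

## 4. Discrete motions

### 4.1. Exact representation

For a polynomial $v(\lambda)$ with coefficients in $\mathbb R^2$, put $q_v(\lambda)=\langle v(\lambda),v(-\lambda)\rangle$.

**Lemma 4.1.** *Consider a nondegenerate motion, and distinct positive numbers $p_j$ with $p_j\ell_k\ne1$. Suppose that $\Pi_L$ divides $Tv$ and that $q_v$ is a nonzero constant multiple of $P(\lambda)P(-\lambda)$. Then the motion is congruent to a soliton motion with wave numbers $p_j$.*

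**Proof.** The matrix $X$ with columns $J^{-1}v(-\lambda)$ and $v(\lambda)$ is twisted, and $\det X=q_v$. Its constant term is a nonzero multiple of a rotation. After rotating the motion and replacing $v$ by $X(0)^{-1}v$, we may assume $X(0)=I$. By Proposition 3.1(3), $X=D^\circ$ for some soliton.

At the vertex $(n_0,m_0)$ we have $E=\operatorname{diag}(\Pi_L(-\lambda),\Pi_L(\lambda))$. The twisted matrix $X'=TXE^{-1}$ has a polynomial second column, so it is a polynomial. It has constant term $I$ and the same determinant as $X$, hence degree $N$. It also satisfies (3.3). Therefore $X'=D$ at this vertex, and $T=X'EX^{-1}$ is the value of the soliton frame there. Lemma 2.3 completes the proof. $\square$

**Theorem 4.2.**

1. *A discrete motion on $Q$ is congruent to a soliton motion if and only if it is nondegenerate. In that case one can take $N=n_0+m_0-1$.*
2. *For every $Q$ and every choice of edge lengths, some nondegenerate motion requires $N\ge n_0+m_0-1$.*

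**Proof.** (1) For a soliton, $T=DE(D^\circ)^{-1}$. At $\lambda=\pm1/\ell_k$ both $D$ and $D^\circ$ are invertible and $E\ne0$. Elsewhere $\det T\neq0$. So soliton motions are nondegenerate.

Conversely, let the motion be nondegenerate. Consider the real vector spaces
$$\mathcal V_j=\{v:\ \deg v\le j-1,\ \ \Pi_j\text{ divides }Tv\},\qquad 1\le j\le L.$$
Let $u_j$ be a real unit vector spanning the kernel of the rank-one matrix $T(1/\ell_j)$. We claim that some $v\in\mathcal V_j$ has the following properties:

- (a) $q_v$ has $j-1$ simple positive zeros;
- (b) $q_v(1/\ell_k)\ne0$ for all $k\le L$.

Since $q_v$ is even and has degree at most $2j-2$, the case $j=L$ and Lemma 4.1 will prove the assertion.

For $j=1$ take $v=u_1$. Suppose $v\in\mathcal V_{j-1}$ satisfies (a) and (b). Then $v'=(1-\ell_j\lambda)v$ lies in $\mathcal V_j$, and $q_{v'}=(1-\ell_j^2\lambda^2)q_v$. Thus $v'$ satisfies (a), and satisfies (b) for every $k$ with $\ell_k\ne\ell_j$. These conditions are open in $\mathcal V_j$. It therefore suffices to show that the quadratic form $v\mapsto q_v(1/\ell_j)$ is not identically zero on $\mathcal V_j$.

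For $v\in\mathcal V_j$ the vector $v(1/\ell_j)$ is a multiple of $u_j$, so
$$q_v(1/\ell_j)=\langle v(1/\ell_j),u_j\rangle\,\langle u_j,v(-1/\ell_j)\rangle .$$
Take a column of the adjugate of $T$ that does not vanish at $1/\ell_j$, and reduce it modulo $\Pi_j$. The result lies in $\mathcal V_j$, and the first factor is nonzero on it. The second factor is nonzero on $\Pi_{j-1}u_j\in\mathcal V_j$, because $\Pi_{j-1}(-1/\ell_j)>0$. A product of two nonzero linear forms is nonzero, and the claim follows.

(2) Let $L\ge2$. Along the path $(0,0)\to(n_0,0)\to(n_0,m_0)$, give the first $L-1$ edges the angle $0$ and the last edge the angle $\pi/2$. The diagonal entries of $T$ are then $\Pi_{L-1}(-\lambda)$ and $\Pi_{L-1}(\lambda)$. They have no common zero, so the motion is nondegenerate.

Suppose it is an $N$-soliton motion rotated through $\phi$ and translated. Then (3.5) holds for its edges, with $R(\phi/2)D$ in place of $D$. Let $v=(v_1,v_2)^t$ be the second column of this matrix at the start of the last edge. Applying (3.5) to the first $L-1$ edges, and then to the last edge at $\lambda=1/\ell_L$, we find that
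$$\Pi_{L-1}(-\lambda)\ \text{divides}\ v_1,\qquad v_1(1/\ell_L)=-v_2(1/\ell_L). \tag{4.1}$$
Since $D(1/\ell_L)$ is invertible, $v_1(1/\ell_L)\ne0$. Hence $N\ge\deg v_1\ge L-1$. $\square$

### 4.2. Prescribed wave numbers

**Theorem 4.3.** *Let $a_n=a$ and $b_m=b$, and let $\Lambda\subset(0,\infty)\setminus\{1/a,1/b\}$. Every nondegenerate motion on every finite rectangle is congruent to a $\Lambda$-soliton motion if and only if*
$$\sum_{p\in\Lambda}\frac{p}{1+p^2}=\infty. \tag{4.2}$$

**Proof.** Assume (4.2), and choose distinct $p_1,p_2,\dots\in\Lambda$ for which the sum still diverges. Put $P_N=\prod_{j\le N}(1-\lambda/p_j)$. The Blaschke products $B_N=P_N(\lambda)/P_N(-\lambda)$ tend to zero locally uniformly in $\operatorname{Re}\lambda>0$.

We work in the $L$-dimensional algebra $\mathcal A=\mathbb R[\lambda]/(\Pi_L)$ of jets at the points $1/\ell_k$. Rotate the motion so that the first column of $T$ vanishes at none of these points. At each point, choose a row $(t_1,t_2)$ of $T$ with $t_1\ne0$ and take the jet of $-t_2/t_1$. This defines $w\in\mathcal A$. Since $\det T=0$ in $\mathcal A$, we have $T(w,1)^t=0$ in $\mathcal A$. By Lemma 4.1 it suffices to find $v$ with
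$$v_1=wv_2\ \text{ in }\mathcal A,\qquad q_v=P_N(\lambda)P_N(-\lambda). \tag{4.3}$$

Let $\eta$ range over a closed ball in $\mathcal A$ centred at $w$. The functions $1/(\lambda+p_j)$, $j\le L$, form a basis of $\mathcal A$. Let $k$ be the real linear combination of them that equals $B_N\eta$ in $\mathcal A$. Its coefficients tend to zero as $N\to\infty$, uniformly in $\eta$.

For large $N$ the even polynomial on the right below is positive on the imaginary axis. So there is a unique real polynomial $g$ of degree $N$, with all zeros in $\operatorname{Re}\lambda<0$ and $g(0)>0$, such that
$$g(\lambda)g(-\lambda)=P_N(\lambda)P_N(-\lambda)\left(1-k(\lambda)k(-\lambda)\right).$$
It depends continuously on $\eta$. The function $h=g(\lambda)/P_N(-\lambda)$ has no zeros or poles in the closed right half-plane, including infinity. It is positive on the positive real axis, and $|h|^2=1-|k|^2$ on the imaginary axis. The maximum principle for $h$ and $1/h$ shows that $h\to1$ locally uniformly in $\operatorname{Re}\lambda>0$, uniformly in $\eta$.

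Put $v_1=k(\lambda)P_N(-\lambda)$ and $v_2=g(-\lambda)$. The second condition in (4.3) holds. The first becomes
$$\eta=w\left(1-k(\lambda)k(-\lambda)\right)/h\qquad\text{in }\mathcal A.$$
The right side is continuous in $\eta$ and tends uniformly to $w$. For large $N$, Brouwer's theorem gives a solution.

Now assume that the sum in (4.2) converges. Suppose that the motion in the proof of Theorem 4.2(2), with $m_0=0$, is congruent to a $\Lambda$-soliton motion for every $L$. Take $v$ as in (4.1). On the imaginary axis $|v|^2=q_v=|P|^2$. The maximum principle for $v/P(\mp\lambda)$ in $\pm\operatorname{Re}\lambda>0$ gives $|v(\lambda)|\le\prod_j(1+|\lambda|/p_j)$. Hence $\tilde v=v\prod_{p_j<1}(p_j/\lambda)$ satisfies
$$|\tilde v(\lambda)|\le\prod_{p\in\Lambda,\ p\ge1}\left(1+\frac{|\lambda|}p\right)\prod_{p\in\Lambda,\ p<1}\left(1+\frac p{|\lambda|}\right)<\infty .$$
Moreover,
$$|\langle\tilde v(1/a),\tilde v(-1/a)\rangle|=\prod_{p_j\ge1}|1-(ap_j)^{-2}|\prod_{p_j<1}|1-(ap_j)^2|$$
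has a positive lower bound independent of $L$. By (4.1), so does $|\tilde v_1(1/a)|$.

Montel's theorem now gives a limit of the $\tilde v_1$, as $L\to\infty$ along a subsequence, which is holomorphic on $\mathbb C\setminus\{0\}$. It is nonzero at $1/a$ and vanishes to infinite order at $-1/a$. This is impossible. $\square$

## 5. Smooth motions

Convergence in $C^\infty(\Omega)$ means locally uniform convergence of all derivatives.

**Theorem 5.1.** *Let $\Omega\subset\mathbb R^2$ be nonempty, open and convex, and let $\Lambda\subset(0,\infty)$. Every smooth motion on $\Omega$ is a limit in $C^\infty(\Omega)$ of motions congruent to $\Lambda$-soliton motions if and only if*
$$\sum_{p\in\Lambda}\frac{p}{1+p^4}=\infty. \tag{5.1}$$
*If the sum converges, there is a one-soliton motion that is not such a limit.*

By (2.1) it is enough to consider the angle functions on compact convex polygons $K\subset\Omega$. Translations of $u=(x,t)$ preserve the class of $\Lambda$-solitons, so the origin may be placed wherever convenient. In this section the word "soliton" includes rotated solitons.

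### 5.1. Preliminary lemmas

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Write $\bar\partial=\partial/\partial\bar\lambda$. A function is *negligible* if it and each of its $u$-derivatives are $O(|\lambda|^{-s})$ for every $s$, uniformly on $K$.

**Lemma 5.2.** *Let $K$ contain the origin. For every smooth motion there are $r_0>0$ and a smooth twisted $SL_2(\mathbb C)$-valued function $M(u;\lambda)$, defined for $u\in K$ and $|\lambda|\ge r_0$, such that:*

1. *$F=Me^{\xi S}(M^\circ)^{-1}$;*
2. *$M-R(\theta/2)$ and each of its $u$-derivatives are $O(1/\lambda)$, and $\bar\partial M$ is negligible.*

*If $\theta_\nu\to\theta$ in $C^\infty(K)$, one can choose $r_0$ and all bounds independently of $\nu$, with $M_\nu\to M$ and $\bar\partial M_\nu\to\bar\partial M$ pointwise.*

The proof is given in the Appendix. Next let
$$\mathcal Cg(\lambda)=\frac1\pi\iint\frac{g(\zeta)}{\lambda-\zeta}\,dA(\zeta).$$
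If $(1+|\lambda|)^3|g|\le1$, then $\mathcal Cg$ is continuous, is bounded by an absolute constant, tends to zero at infinity, and satisfies $\bar\partial\mathcal Cg=g$.

**Lemma 5.3.** *Let $W(u;\lambda)$ be smooth in $\lambda$ and continuous as a map from $\mathbb C$ to matrices over $C^k(K)$. If*
$$\|W\|=\sup_\lambda\,(1+|\lambda|)^3\,|W(\cdot\,;\lambda)|_{C^k(K)}$$
*is small enough, then $\bar\partial H=HW$ has a unique solution with $H(\infty)=I$. It satisfies $|H(\cdot\,;\lambda)-I|_{C^k(K)}\le C\|W\|$. If $\operatorname{tr}W=0$, then $\det H=1$.*

**Proof.** By Liouville's theorem the problem is equivalent to $H=I+\mathcal C(HW)$. The right side is a contraction on bounded continuous maps from $\mathbb C$ to matrices over $C^k(K)$, and also for each fixed $u$. The last assertion follows from $\bar\partial\det H=0$. $\square$

The next proof follows the Lie algebra argument for the density of polynomial loops in [22].

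**Lemma 5.4.** *Suppose that*
$$\sum_{p\in\Lambda,\ p<\varepsilon}p=\infty\qquad\text{for every }\varepsilon>0. \tag{5.2}$$
*Let $\mathcal G$ be the group of twisted $SL_2(\mathbb C)$-valued functions holomorphic near $\Delta=\{|\lambda|\ge r\}\cup\{\infty\}$. Every element of $\mathcal G$ is a uniform limit on $\Delta$ of products*
$$R(\phi_0)\prod_{j=1}^N\frac{I+p_jS(\phi_j)/\lambda}{\sqrt{1-p_j^2/\lambda^2}} \tag{5.3}$$
*with distinct $p_j\in\Lambda\cap(0,r)$.*

**Proof.** Let $\mathcal H\subset\mathcal G$ consist of the limits of such products with $\max p_j\to0$. Rotations can be moved to the left by changing the $\phi_j$. A factor is inverted by adding $\pi$ to $\phi_j$. Two elements of $\mathcal H$ can be approximated with disjoint sets of wave numbers. Thus $\mathcal H$ is a closed subgroup.

Let $\mathfrak h$ consist of the traceless twisted $X$, holomorphic near $\Delta$, with $e^{sX}\in\mathcal H$ for all real $s$. By the Lie product and commutator formulas, it is a closed real Lie algebra. It contains $J$. The $j$th factor in (5.3) equals $\exp(\operatorname{artanh}(p_j/\lambda)S(\phi_j))$. By (5.2) we can arrange $\sum p_j\to|s|$ and $\max p_j\to0$. Taking $\phi_0=0$ and the other $\phi_j$ all equal to $0$, or all equal to $\pi$, we obtain $S/\lambda\in\mathfrak h$.

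We have $[J,S]=2JS$, $[J,JS]=-2S$ and $[S,JS]=-2J$. So $\mathfrak h$ contains $\lambda^{-2s}J$, $\lambda^{-2s-1}S$ and $\lambda^{-2s-1}JS$ for all integers $s\ge0$. By Taylor expansion it contains every traceless twisted $X$ holomorphic near $\Delta$. Taking logarithms, we see that $\mathcal H$ contains a neighbourhood of $I$. Finally, $\mathcal G$ is connected, because $G(\lambda/s)$, $0\le s\le1$, joins the rotation $G(\infty)$ to $G$. Hence $\mathcal H=\mathcal G$. $\square$

For a soliton we shall also use the rational matrix
$$\Phi=D\operatorname{diag}\left(P(\lambda),P(-\lambda)\right)^{-1}. \tag{5.4}$$
By Proposition 3.1 it is twisted, $\det\Phi=1$, $\Phi(0)=I$, $\Phi(\infty)=R(\theta/2)$, and $F=\Phi e^{\xi S}(\Phi^\circ)^{-1}$. For a soliton rotated through $\phi$, we multiply $\Phi$ on the left by $R(\phi/2)$.

### 5.2. Proof of sufficiency

Fix $K$ and $k$. We approximate $\theta$ in $C^k(K)$.

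*Step 1: making the wave function holomorphic at infinity.* Place the origin in $K$, take $M$ from Lemma 5.2, and put
$$W=-\chi(|\lambda|/r)\,\bar\partial M\,M^{-1}.$$
Then $\operatorname{tr}W=0$, and $\|W\|\to0$ as $r\to\infty$. Let $H$ be the solution in Lemma 5.3. It is twisted by uniqueness.

Since $M=FM^\circ e^{-\xi S}$, we have $W=FW^\circ F^{-1}$. It follows that $F_1=HF(H^\circ)^{-1}$ satisfies $\bar\partial F_1=0$, so $F_1$ is entire. The matrix $M_1=HM$ satisfies $\bar\partial M_1=(1-\chi)H\bar\partial M$, so it is holomorphic for $|\lambda|>2r$. We have
$$F_1=M_1e^{\xi S}(M_1^\circ)^{-1},\qquad M_1(\infty)=R(\theta/2),\qquad F_1(0)=H(0)H^\circ(0)^{-1}.$$
Fix $r$ so large that $F_1(0)$ is as close to $I$ in $C^k(K)$ as desired.

*Step 2: the case (5.2).* Approximate $M_1^\circ$ on $|\lambda|\ge3r$ by a product $G$ of the form (5.3). The polynomial $R(\phi_0)\prod_j(\lambda+p_jS(\phi_j))\,S^N$ is twisted, and its determinant is a constant multiple of $P(\lambda)P(-\lambda)$. By Proposition 3.1(3),
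$$G=c(\lambda)R(\phi)D^\circ S^N$$
for a $\Lambda$-soliton, a constant $\phi$ and a scalar function $c$.

Put $\widetilde M=c(\lambda)R(\phi)DS^N$. Then $\widetilde F=\widetilde Me^{\xi S}G^{-1}$ is entire and $\widetilde F(0)=I$. Also $\widetilde M(\infty)=R(\tilde\theta/2)$, where $\tilde\theta$ is the angle function of a rotated $\Lambda$-soliton. Define
$$Y=I+\chi(|\lambda|/3r)\left(G(M_1^\circ)^{-1}-I\right),\qquad H_2=\widetilde FYF_1^{-1}.$$
For $|\lambda|\ge6r$ we have $H_2=\widetilde MM_1^{-1}$. The function $H_2^{-1}\bar\partial H_2=F_1Y^{-1}(\bar\partial Y)F_1^{-1}$ is supported in a fixed annulus, and its norm tends to zero as $G\to M_1^\circ$. Lemma 5.3, applied to $H_2(\infty)^{-1}H_2$ at $\lambda=0$, gives
$$R\left((\theta-\tilde\theta)/2\right)F_1(0)^{-1}\longrightarrow I\qquad\text{in }C^k(K).$$
So $\tilde\theta$ approximates $\theta$, after a multiple of $4\pi$ is added. This proves sufficiency under (5.2). In particular, solitons with unrestricted wave numbers are dense.

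*Step 3: exchanging the wave numbers.* Suppose that (5.1) holds and (5.2) fails. Then, for some $\varepsilon>0$,
$$\sum_{p\in\Lambda,\ p\ge\varepsilon}p^{-3}=\infty. \tag{5.5}$$
By Step 2 it suffices to approximate a given unrotated soliton, with wave numbers $q_j$. By continuity of (3.2) we may assume that all $\alpha_j\ne0$. Move the origin so that $K\subset\{x\ge1,\ t\le0\}$.

In terms of the columns of (5.4), condition (3.3) reads
$$\operatorname*{Res}_{\lambda=q_j}\Phi^{(1)}=c_je^{-2\xi(q_j)}\Phi^{(2)}(q_j),\qquad c_j=-\frac{\beta_jP(-q_j)}{\alpha_jP'(q_j)}. \tag{5.6}$$
Any real constants $c_j$ can be obtained in this way. Choose $\delta>0$ with $4\delta\le\varepsilon^3$ and $4\delta\le q_j^3$ for all $j$. Take distinct $p_1,\dots,p_N\in\Lambda\cap[\varepsilon,\infty)$, different from the $q_j$. In the sector $\Sigma=\{|\arg\lambda|<\pi/6\}$ put
$$B(\lambda)=\prod_{l=1}^N\frac{\lambda^3-p_l^3}{\lambda^3+p_l^3-4\delta},\qquad h(\lambda)=\sum_j\frac{c_jB(q_j)}{(\lambda-q_j)B(\lambda)}.$$
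Each factor of $B(q_j)$ has modulus at most $1-4\delta/(q_j^3+p_l^3)$. By (5.5), we can make $\max_j|B(q_j)|$ arbitrarily small.

The poles of $h$ in $\Sigma$ are at most simple. They lie at the $q_j$, with residues $c_j$, and at the $p_l$, with real residues $-\tilde c_l$. Let $\widetilde\Phi$ be the matrix (5.4) of the soliton with data $(p_l,\tilde c_l)$, and let $\tilde\theta$ be its angle function. Put
$$Y=\begin{pmatrix}1&0\\ \chi(\operatorname{Re}\lambda^3/\delta)\,h\,e^{-2\xi}&1\end{pmatrix}\qquad\text{in }\Sigma.$$
Extend $Y$ to $-\Sigma$ by the twisting symmetry, and by $I$ elsewhere.

By (5.6), $\Phi Y^{-1}$ is regular at each $q_j$, and $\widetilde\Phi Y$ is regular at each $p_l$. All determinants equal $1$, so $H_3=\widetilde\Phi Y\Phi^{-1}$ is smooth on $\mathbb C$. In $\Sigma$ we have $|e^{-2\xi}|\le e^{-|\lambda|}$ on $K$. Hence $H_3(0)=I$ and $H_3(\infty)=R((\tilde\theta-\theta)/2)$.

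The function $H_3^{-1}\bar\partial H_3=\Phi Y^{-1}(\bar\partial Y)\Phi^{-1}$ is supported in $\{\lambda\in\Sigma:\ \delta\le\operatorname{Re}\lambda^3\le2\delta\}$ and its negative. On the first set $|B|\ge1$, and the fixed matrix $\Phi$ is bounded with its $u$-derivatives. Derivatives of the cutoff and of $e^{-2\xi}$ contribute only powers of $\lambda$. Therefore
$$\|H_3^{-1}\bar\partial H_3\|\le C\max_j|B(q_j)|,$$
with $C$ independent of $N$ and the $p_l$. Lemma 5.3 gives $H_3(\infty)\to I$ in $C^k(K)$. This completes the proof of sufficiency. $\square$

### 5.3. Proof of necessity

Assume that the sum in (5.1) converges. Place the origin so that $K=[-t_0,t_0]^2\subset\Omega$.

*Step 1: a multiplier.* There is an entire function $f\not\equiv0$ such that
$$f(\pm p^3)=0\quad(p\in\Lambda,\ p\ge1),\qquad |f(w)|\le C_s(1+|w|)^{-s}e^{8t_0|\operatorname{Re}w|}\quad\text{for all }s. \tag{5.7}$$
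Such functions are standard in Müntz theory [18], and one is obtained as follows. The function $\varphi(w)=(1-w^2)(\sinh(2w)/2w)^2$ has modulus at most $1$ on the imaginary axis. To see this, use $(\sin z/z)^2\le e^{-z^2/3}$ for real $|z|\le\pi$, and $\sin^2z\le1$ otherwise. The Phragmén–Lindelöf principle gives $|\varphi(w)|\le e^{4|\operatorname{Re}w|}$.

Take the product of $\varphi(w/p^3)$ over all but finitely many $p\in\Lambda\cap[1,\infty)$, chosen so that $\sum p^{-3}\le t_0$. Multiply it by $1-w^2/p^6$ for the remaining $p$, and by the Laplace transform of a nonzero smooth function supported in $[-4t_0,4t_0]$. The result satisfies (5.7).

*Step 2: an identity for solitons.* Consider any soliton, with $M$ as in Lemma 5.2 and $\Phi$ as in (5.4). Put
$$\mathcal R=\Phi^\circ S(\Phi^\circ)^{-1},\qquad \mathcal S=\chi(|\lambda|/r_0)\,M^\circ S(M^\circ)^{-1}.$$
Both $X=M^{-1}\bar\partial M$ and $X=M^{-1}\Phi$ satisfy $X=e^{\xi S}X^\circ e^{-\xi S}$. The first is bounded for $|\lambda|\ge r_0$, and the second for large $\lambda$. Evaluating at $u=(0,\pm t_0)$ shows that in both cases $[X^\circ,S]=O(e^{-8t_0|\operatorname{Re}\lambda^3|})$. The same bound therefore holds for $\bar\partial\mathcal S$, and for $\mathcal R-\mathcal S$ at infinity. By (5.7), the functions
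$$g=f(\lambda^3)\,\bar\partial\mathcal S\qquad\text{and}\qquad f(\lambda^3)(\mathcal R-\mathcal S)$$
decay faster than every power of $\lambda$. The bounds for $g$ depend only on $f$ and the bounds in Lemma 5.2.

Let $\mathcal P$ be the sum of the principal parts of $f(\lambda^3)\mathcal R$ at its poles. These are simple and lie among the $\pm p_j$. The function $\mathcal P-f(\lambda^3)(\mathcal R-\mathcal S)$ is smooth, tends to zero at infinity, and has $\bar\partial$-derivative $g$. Thus
$$\mathcal P=f(\lambda^3)(\mathcal R-\mathcal S)+\mathcal Cg. \tag{5.8}$$
By Stokes' theorem, the expansion of $\mathcal P$ at infinity is
$$\mathcal P=\sum_{s\ge0}\lambda^{-s-1}\cdot\frac1\pi\iint\zeta^sg(\zeta)\,dA(\zeta). \tag{5.9}$$

*Step 3: the obstruction.* Choose $p_0>2$ with $f(p_0^3)\ne0$. Let $\theta$ be the one-soliton with $D^\circ=I+\lambda S(\pi/2)/p_0$. The residue of its matrix $\mathcal R$ at $p_0$ is a nonzero multiple of $(I+S(\pi/2))S$. So its function $\mathcal P$ has a pole at $p_0$.

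Suppose that $\Lambda$-solitons $\theta_\nu$ converge to $\theta$ in $C^\infty(K)$. By Lemma 5.2, dominated convergence and (5.9), each Laurent coefficient of $\mathcal P_\nu$ converges to that of $\mathcal P$.

On the imaginary axis a twisted matrix of determinant $1$ is unitary, so $\mathcal R_\nu$ is unitary there. By (5.7) and (5.8), $|\mathcal P_\nu|\le C$ on that axis, with $C$ independent of $\nu$. By (5.7), the poles of $\mathcal P_\nu$ lie among the $\pm p$ with $p\in\Lambda$ and $p<1$. Cancel them by Blaschke factors and apply the maximum principle in each half-plane. This gives
$$|\mathcal P_\nu(\lambda)|\le C\prod_{p\in\Lambda,\ p<1}\frac{2+p}{2-p}<\infty\qquad(|\lambda|=2).$$
Cauchy's estimates for the coefficients pass to the limit. Hence $\mathcal P$ is holomorphic for $|\lambda|>2$, which contradicts the pole at $p_0$. Theorem 5.1 is proved. $\square$

**Corollary 5.5.** *Every smooth real solution of $\kappa_t+\frac32\kappa^2\kappa_x+\kappa_{xxx}=0$ on a convex open set is a locally uniform limit, with all derivatives, of pure multi-soliton solutions.*

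**Proof.** The form $\kappa\,dx-(\kappa_{xx}+\frac12\kappa^3)\,dt$ is closed. Its primitive $\theta$ defines a motion by (2.1), and Theorem 5.1 applies with $\Lambda=(0,\infty)$. $\square$

**Remark 5.6.** Conditions (4.2) and (5.1) are different. The set $\{1/j:j\ge1\}$ satisfies both, while the positive integers satisfy only (4.2). All three theorems concern bounded regions. Unlike Theorem 4.2, Theorems 4.3 and 5.1 give no bound on the number of solitons.

## Appendix A. Proof of Lemma 5.2

*A formal solution.* Write
$$R(-\theta/2)\,\omega\,R(\theta/2)-\tfrac12J\,d\theta=\begin{pmatrix}\omega_1&\omega_2\\ \omega_3&-\omega_1\end{pmatrix}.$$
By (2.2),
$$\omega_1=d\xi-\tfrac12\lambda\kappa^2dt,\qquad \omega_2=\tfrac12d\theta-(2\lambda^2\kappa+\lambda\kappa_x)dt,\qquad \omega_3=-\tfrac12d\theta+(2\lambda^2\kappa-\lambda\kappa_x)dt.$$
The $x$-component of the Riccati equation $dw=\omega_3-2\omega_1w-\omega_2w^2$ recursively determines a real formal series
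$$w=-\frac{\kappa}{4\lambda}+\frac{\kappa_x}{8\lambda^2}+\cdots.$$
By compatibility, the defect $\eta$ of the $t$-component satisfies $\eta_x=-(2\lambda+\kappa w)\eta$. Comparing the highest powers of $\lambda$ gives $\eta=0$.

The form $\omega_1+\omega_2w$ is then closed. Substituting the two displayed terms of $w$ shows that it equals $d\xi+O(1/\lambda)$. Write it as $d\xi+dh$, where $h$ is a formal series in $1/\lambda$ with $h^\circ=0$. Then
$$e^hR(\theta/2)\binom1w=\sum_{j\ge0}\mu_j(u)\lambda^{-j}$$
is a real formal solution of
$$d\mu=(\omega-d\xi)\mu. \tag{A.1}$$

*An approximate solution.* Choose $r_j\ge2^j(1+|\mu_j|_{C^j(K)})$ for $j\geq 1$, and put
$$\tilde\mu=\mu_0+\sum_{j\ge1}\chi(|\lambda|/r_j)\,\mu_j\lambda^{-j}.$$
The sum is locally finite. Its $j$th term and the $\bar\partial$-derivative of that term are bounded in $C^j(K)$ by $C2^{-j}|\lambda|^{1-j}$. So $\tilde\mu$ has the formal series as its asymptotic expansion, with all $u$-derivatives. Both $\bar\partial\tilde\mu$ and $\rho=(\omega-d\xi)\tilde\mu-d\tilde\mu$ are negligible.

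Let $M_0$ have the columns $\tilde\mu(\lambda)$ and $J\tilde\mu(-\lambda)$. Then $M_0=R(\theta/2)+O(1/\lambda)$, and
$$d(M_0^{-1}F)=(S\,d\xi+\text{a negligible form})\,M_0^{-1}F.$$
The Hermitian part of $S\,d\xi$ is $S\operatorname{Re}d\xi$. Gronwall's inequality along the segment from $u'$ to $u$ therefore gives $|F(u)F(u')^{-1}|\le C\exp|\operatorname{Re}(\xi(u)-\xi(u'))|$ for large $\lambda$. So the propagator $\Gamma(u,u')=e^{\xi(u')-\xi(u)}F(u)F(u')^{-1}$ of (A.1) satisfies, for $c\ge0$,
$$|\Gamma(u,u')|\le Ce^{2c}\qquad\text{whenever }\operatorname{Re}(\xi(u)-\xi(u'))\ge-c. \tag{A.2}$$

*An exact solution.* Let $u_1,\dots,u_c$ be the vertices of $K$, and put
$$u_*(\lambda)=\frac{\sum_lu_l\,e^{-\operatorname{Re}\xi(u_l)}}{\sum_le^{-\operatorname{Re}\xi(u_l)}}\in K.$$
This function is smooth, $u_*(\bar\lambda)=u_*(\lambda)$, and $\bar\partial u_*=O(\lambda^2)$. Since $\xi$ is linear in $u$ and $se^{-s}\le1$ for $s\ge0$, we have $\operatorname{Re}\xi(u_*)\le\min_K\operatorname{Re}\xi+c$. Thus (A.2) applies to every $u\in K$ and every $u'$ on the segment from $u_*$ to $u$.

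Define $\mu(u)=\Gamma(u,u_*)\tilde\mu(u_*)$, an exact solution of (A.1). The differential of $\Gamma(u,u')\tilde\mu(u')$ with respect to $u'$ is $-\Gamma\rho$. Consequently
$$\mu(u)-\tilde\mu(u)=\int_{u_*}^u\Gamma(u,\cdot)\,\rho,\qquad \bar\partial\mu(u)=\Gamma(u,u_*)\left[(\bar\partial\tilde\mu)(u_*)-\rho_{u_*}(\bar\partial u_*)\right].$$
Both expressions decay faster than every power of $\lambda$. So do their $u$-derivatives, because $\bar\partial\mu$ solves (A.1) and $\mu-\tilde\mu$ solves (A.1) with the added term $\rho$.

The matrix with columns $\mu(\lambda)$ and $J\mu(-\lambda)$ is twisted. Its product with $e^{\xi S}$ solves $d\Psi=\omega\Psi$. Its determinant is even in $\lambda$, independent of $u$, and equal to $1+O(1/\lambda)$, with negligible $\bar\partial$-derivative. Dividing the matrix by the square root of this determinant gives $M$ with properties (1) and (2).

Finally, suppose $\theta_\nu\to\theta$ in $C^\infty(K)$. Then each coefficient $\mu_j$ converges in $C^\infty(K)$, so the same $r_j$ serve for all $\nu$. All the estimates above are then uniform. The function $u_*$ does not depend on $\nu$, while $\tilde\mu$ and $\Gamma$ converge with their derivatives, locally uniformly in $\lambda$. This proves the last assertion. $\square$

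## References

1. N. C. Affolter, B. de Tilière and P. Melotti, The Schwarzian octahedron recurrence (dSKP equation) II: geometric systems, arXiv:2208.00244.
2. S. C. Anco and J. Maan, Geometric curve flows in the plane and mKdV loop solutions, arXiv:2606.08823.
3. R. Beals and R. R. Coifman, Linear spectral problems, non-linear equations and the $\bar\partial$-method, Inverse Problems **5** (1989) 87–130.
4. M. Bertola, T. Grava and G. Orsatti, Soliton shielding of the focusing nonlinear Schrödinger equation, Phys. Rev. Lett. **130** (2023) 127201.
5. D. Bilman and R. Buckingham, Large-order asymptotics for multiple-pole solitons of the focusing nonlinear Schrödinger equation, J. Nonlinear Sci. **29** (2019) 2185–2229.
6. P. Borwein and T. Erdélyi, The full Müntz theorem in $C[0,1]$ and $L_1[0,1]$, J. London Math. Soc. **54** (1996) 102–110.
7. L. Gassot and P. Gérard, Infinite-order multisoliton solutions to the Benjamin–Ono equation and soliton resolution, arXiv:2603.15419.
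8. F. Gesztesy, W. Karwowski and Z. Zhao, New types of soliton solutions, Bull. Amer. Math. Soc. **27** (1992) 266–272.
9. R. E. Goldstein and D. M. Petrich, The Korteweg–de Vries hierarchy as dynamics of closed curves in the plane, Phys. Rev. Lett. **67** (1991) 3203–3206.
10. B. Grébert and T. Kappeler, Density of finite gap potentials for the Zakharov–Shabat system, Asymptot. Anal. **33** (2003) 1–8.
11. T. Hoffmann, J. Steinmeier and G. Szewieczek, Discrete curve theory in space forms: planar elastic and area-constrained elastic curves, arXiv:2501.13477.
12. R. Hryniv, B. Melnyk and Ya. Mykytyuk, Inverse scattering for reflectionless Schrödinger operators with integrable potentials and generalized soliton solutions for the KdV equation, arXiv:2006.12782.
13. J. Inoguchi, K. Kajiwara, N. Matsuura and Y. Ohta, Motion and Bäcklund transformations of discrete plane curves, arXiv:1008.2808.
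14. J. Inoguchi, K. Kajiwara, N. Matsuura and Y. Ohta, Explicit solutions to the semi-discrete modified KdV equation and motion of discrete plane curves, arXiv:1108.1328.
15. S. Tabachnikov and E. Tsukerman, On the discrete bicycle transformation, arXiv:1211.2345. (Related use of the monodromy of a polygon; compare the matrix $T$ in Section 2.)
16. G. L. Lamb Jr., Solitons and the motion of helical curves, Phys. Rev. Lett. **37** (1976) 235–237.
17. D. Sh. Lundina and V. A. Marchenko, Compactness of the set of multisoliton solutions of the nonlinear Schrödinger equation, Russian Acad. Sci. Sb. Math. **75** (1993) 429–443.
18. W. A. J. Luxemburg and J. Korevaar, Entire functions and Müntz–Szász type approximation, Trans. Amer. Math. Soc. **157** (1971) 23–37.
19. B. Malgrange, Existence et approximation des solutions des équations aux dérivées partielles et des équations de convolution, Ann. Inst. Fourier **6** (1956) 271–355.
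20. V. A. Marchenko, The Cauchy problem for the KdV equation with non-decreasing initial data, in: What is Integrability? (Springer, Berlin, 1991) 273–318.
21. N. Matsuura, Discrete KdV and discrete modified KdV equations arising from motions of discrete planar curves, Int. Math. Res. Not., doi:10.1093/imrn/rnr080.
22. A. Pressley and G. Segal, Loop Groups (Oxford University Press, Oxford, 1986).
23. G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IHÉS **61** (1985) 5–65.
24. C.-L. Terng and K. Uhlenbeck, Bäcklund transformations and loop group actions, Comm. Pure Appl. Math. **53** (2000) 1–75.
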